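\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Co}{\mathbb C}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{0}}
\newcommand{\dd}{\textup{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp extension inequalities on finite fields via differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
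González-Riquelme and Oliveira e Silva found the optimal constants in the $L^2\to L^4$ extension inequalities for the paraboloid, the hyperbolic paraboloid and a cone over a finite field, and in the $L^2\to L^6$ inequality for the parabola. We give short proofs of all six of their theorems by conjugating one factor before applying Plancherel's identity. On the paraboloids this replaces circles by lines, and the sharp inequality follows from one application of Cauchy--Schwarz. The parabolic results need no Gauss sums and no cases according to the residue class of $q$. The same argument describes the maximizers on the paraboloid and the parabola over every finite field of odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The restriction problem of Stein \cite{St93} asks for $L^p$ bounds on Fourier transforms of densities carried by curved surfaces. For paraboloids and cones, the bounds with $L^2$ densities are the Strichartz estimates \cite{Str77}. Foschi \cite{Fo07} obtained their optimal constants in low dimensions. There the exponent is an even integer, so the norm can be written in terms of a convolution and estimated fiber by fiber with the Cauchy--Schwarz inequality.

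Mockenhaupt--Tao \cite{MT04} carried the restriction problem over to finite fields. Throughout, $q=p^n$ is a power of an odd prime, and $e(x):=\exp(2\pi i\operatorname{Tr}(x)/p)$, where $\operatorname{Tr}:\F_q\to\F_p$ is the trace. For a nonempty set $S\subset\F_q^d$ with normalized counting measure $\sigma$, the extension of $f:S\to\Co$ is
\[
(f\sigma)^\vee(\bx):=\frac1{|S|}\sum_{\bxi\in S}f(\bxi)e(\bx\cdot\bxi),\qquad \bx\in\F_q^d.
\]
Let ${\bf R}^*_S(2\to s)$ be the least constant such that
\[
\|(f\sigma)^\vee\|_{L^s(\F_q^d,\dd\bx)}\le {\bf R}^*_S(2\to s)\,\|f\|_{L^2(S,\dd\sigma)}
\]
for all $f$, where $\dd\bx$ is counting measure. A \emph{maximizer} is a nonzero $f$ that attains equality.

The first exact values of these constants are due to González-Riquelme and Oliveira e Silva \cite{GO24}. Later work treats the remaining cones in $\F_q^4$ \cite{GI26}, cones and some spheres in $\F_q^3$ \cite{Ro26}, and the moment curve \cite{BCF25,BCF26}. All of these papers start from convolution powers of $f\sigma$, that is, from \emph{sums} of points of $S$. We show that the results of \cite{GO24} are much easier to reach from \emph{differences}. Theorems \ref{thm1}--\ref{thm6} below contain the theorems with the same numbers in \cite{GO24}, and no result of that paper is used in the proofs.

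\subsection{Sharp parabolic extension}
Write $\bxi^2:=\bxi\cdot\bxi$ and $\mathbb P^d:=\{(\bxi,\bxi^2):\bxi\in\F_q^d\}$. A function on a graph will be regarded as a function of the base variable. The main result concerns $\mathbb P^2$.

\begin{theorem}\label{thm1}
Every $f:\mathbb P^2\to\Co$ satisfies
\begin{equation}\label{eq_P2}
\|(f\sigma)^\vee\|_{L^4(\F_q^3,\dd\bx)}^4\le\Big(1+\frac1q-\frac1{q^2}\Big)\|f\|_{L^2(\mathbb P^2,\dd\sigma)}^4 .
\end{equation}
Constants attain equality, so ${\bf R}^*_{\mathbb P^2}(2\to4)^4=1+q^{-1}-q^{-2}$. If $f$ is a maximizer, then $|f|$ is constant.
\end{theorem}

The maximizers were identified in \cite{GO24} for $q\equiv1\pmod 4$. Our argument does not need this hypothesis.

\begin{theorem}\label{thm2}
The maximizers of \eqref{eq_P2} are exactly the functions
\begin{equation}\label{eq_max}
f(\bxi)=\lambda\, e(\bv\cdot\bxi+c\,\bxi^2),\qquad \lambda\in\Co\setminus\{0\},\ \bv\in\F_q^2,\ c\in\F_q .
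\end{equation}
If $q\equiv1\pmod4$ and $w^2=-1$, these are the functions
\[
f(\eta(1,w)+\zeta(1,-w))=\lambda\, e(a\eta+b\zeta+c\eta\zeta),\qquad \lambda\in\Co\setminus\{0\},\ a,b,c\in\F_q .
\]
\end{theorem}

The next result is stated in \cite{GO24} for $p>3$. We prove it for $p=3$ as well, and describe its maximizers in Remark \ref{rem_P1}.

\begin{theorem}\label{thm3}
Every $f:\mathbb P^1\to\Co$ satisfies
\begin{equation}\label{eq_P1}
\|(f\sigma)^\vee\|_{L^6(\F_q^2,\dd\bx)}^6\le\Big(1+\frac1q-\frac1{q^2}\Big)\|f\|_{L^2(\mathbb P^1,\dd\sigma)}^6 .
\end{equation}
Constants attain equality, so ${\bf R}^*_{\mathbb P^1}(2\to6)^6=1+q^{-1}-q^{-2}$. If $f$ is a maximizer, then $|f|$ is constant.
\end{theorem}

Let us compare the two approaches. The representations of a point as a sum of two points of $\mathbb P^2$, or of three points of $\mathbb P^1$, form a conic. Its size depends on whether it degenerates, and on whether $-1$, respectively $-3$, is a square. Cauchy--Schwarz is too wasteful on the conics that split into two lines, and the main work in \cite[\S4 and \S6]{GO24} goes into estimating their contribution.

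Put $u=(f\sigma)^\vee$. We apply Plancherel's identity to $u\bar u$ and $u^2\bar u$ instead of $u^2$ and $u^3$. The representations of a point as a difference of two points of $\mathbb P^2$ form a line, if there are any. The only exception is the origin, where the convolution equals $\sum|f|^2$. On $\mathbb P^1$ the fibers become the hyperbolas $hk=m$ for every odd $q$, and the sum over the degenerate one, $hk=0$, can be evaluated exactly. Thus no exceptional fiber has to be estimated.

The ingredients are classical. Linearizing a quadratic phase by taking differences goes back to Weyl, and the resulting orthogonality relation underlies additive energy bounds on the paraboloid; see, e.g., \cite{IKL20}. Euclidean estimates for products $u\bar v$ of Schrödinger waves appear in \cite{OT98}. The separation of the terms with $hk=0$ is the usual treatment of resonances for the periodic cubic Schrödinger equation \cite{Bo93}. Finally, \eqref{eq_P2} can also be recognized as a case of an inequality for mutually unbiased bases \cite{WYM09}; see Remark \ref{rem_MUB}. We have not seen this connection, or the proofs below, in the literature on sharp extension.

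Our proofs of Theorems \ref{thm1} and \ref{thm2} apply to any nondegenerate quadratic form. In particular they cover $\mathbb H^2:=\{(\xi_1,\xi_2,\xi_1^2-\xi_2^2):\xi_1,\xi_2\in\F_q\}$.

\begin{theorem}\label{thm4}
We have ${\bf R}^*_{\mathbb H^2}(2\to4)^4=1+q^{-1}-q^{-2}$. The maximizers, which include the nonzero constants, are exactly the functions
\[
f(\eta(1,1)+\zeta(1,-1))=\lambda\, e(a\eta+b\zeta+c\eta\zeta),\qquad \lambda\in\Co\setminus\{0\},\ a,b,c\in\F_q .
\]
\end{theorem}

\subsection{Sharp conic extension}
In $\F_q^2\times\F_q\times\F_q$, consider the cones
\[
\Gamma^3_0:=\{(\bxi,\tau,\rho):\tau\rho=\bxi^2\},\qquad
\Upsilon^3_0:=\{(\bxi,\tau,\rho):\tau^2+\rho^2=\bxi^2\},
\]
and let $\Gamma^3:=\Gamma^3_0\setminus\{\bz\}$.

\begin{theorem}\label{thm5}
If $q\equiv3\pmod4$, then every $f:\Gamma^3\to\Co$ satisfies
\begin{equation}\label{eq_cone}
\|(f\sigma)^\vee\|_{L^4(\F_q^4,\dd\bx)}^4\le\frac{q^4(q^5-2q^4+2q^3-3q+3)}{(q-1)^3(q^2+1)^3}\,\|f\|_{L^2(\Gamma^3,\dd\sigma)}^4 .
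\end{equation}
Constants attain equality, so the inequality is sharp. If $f$ is a maximizer, then $|f|$ is constant.
\end{theorem}

As in \cite{GO24}, we decompose the cone into lines. Here the use of differences has the same effect as the antipodal symmetrization of \cite{Fo15,GI26,Ro26}. It also gives the constancy of $|f|$ at once, whereas \cite[\S8.1]{GO24} needs a further argument with a separate analysis of $q=3$.

The situation changes when the vertex is restored. This was shown in \cite{GO24} over prime fields; see \cite[\S1]{Ro26} for an account of later extensions.

\begin{theorem}\label{thm6}
For $S\in\{\Gamma_0^3,\Upsilon_0^3\}$, no constant function is a critical point of
\[
\Lambda(f):=\|(f\sigma)^\vee\|^4_{L^4(\F_q^4,\dd\bx)}\big/\|f\|^4_{L^2(S,\dd\sigma)},\qquad f\ne0.
\]
\end{theorem}

\medskip
\noindent{\bf Overview.} Section \ref{sec_prelim} fixes notation and records the form of Plancherel's identity that we use. Section \ref{sec_conv} describes the convolutions. The six theorems are then proved in order in \S\ref{sec_1}--\S\ref{sec_6}. Theorem \ref{thm1} needs only \eqref{eq_L4}, \S\ref{sec_convP2} and \S\ref{sec_1}.

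\section{Notation and preliminaries}\label{sec_prelim}

\subsection{Notation}
We call $f:S\to\Co$ \emph{normalized} if $\sum_S|f|^2=1$, and then write $\mu:=|f|^2$. By homogeneity, it suffices to prove our inequalities for such $f$. The Cauchy--Schwarz inequality is used only in the form
\begin{equation}\label{eq_CS}
|z_1+\dots+z_N|^2\le N(|z_1|^2+\dots+|z_N|^2),
\end{equation}
where equality holds exactly when $z_1=\dots=z_N$.

\subsection{Fourier analysis on finite fields}
The characters of $\F_q^d$ are the functions $\bxi\mapsto e(\bv\cdot\bxi)$ with $\bv\in\F_q^d$, and they form an orthogonal basis; see \cite[Chapter 5]{LN97}. Given $f:S\to\Co$ and $\bet\in\F_q^d$, define
\[
D_f(\bet):=\sum_{\substack{\ba,\bb\in S\\ \ba-\bb=\bet}}f(\ba)\overline{f(\bb)},\qquad
T_f(\bet):=\sum_{\substack{\ba,\bb,\bg\in S\\ \ba+\bb-\bg=\bet}}f(\ba)f(\bb)\overline{f(\bg)} .
\]

\begin{proposition}
If $f$ is normalized, then
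\begin{align}
\|(f\sigma)^\vee\|_{L^4(\F_q^d,\dd\bx)}^4&=\frac{q^d}{|S|^2}\,\|f\|_{L^2(S,\dd\sigma)}^4\sum_{\F_q^d}|D_f|^2,\label{eq_L4}\\
\|(f\sigma)^\vee\|_{L^6(\F_q^d,\dd\bx)}^6&=\frac{q^d}{|S|^3}\,\|f\|_{L^2(S,\dd\sigma)}^6\sum_{\F_q^d}|T_f|^2.\label{eq_L6}
\end{align}
\end{proposition}

\begin{proof}
Let $u=(f\sigma)^\vee$. The coefficients of $e(\bx\cdot\bet)$ in $u\bar u$ and in $u^2\bar u$ are $|S|^{-2}D_f(\bet)$ and $|S|^{-3}T_f(\bet)$, respectively. Apply Plancherel's identity to these two functions, and use $\|f\|^2_{L^2(S,\dd\sigma)}=|S|^{-1}$.
\end{proof}

\subsection{Quadratic forms on finite fields}\label{sec_forms}
We write quadratic forms as $Q(\bxi)=B(\bxi,\bxi)$, with $B$ symmetric and bilinear. Two standard facts will be needed, for the cones only. First, a nondegenerate binary form has either $1$ or $2q-1$ zeros, and $\xi_1^2+\xi_2^2$ is of the first kind when $q\equiv3\pmod 4$. Second, a nondegenerate ternary form has $q^2$ zeros \cite[Theorem 6.27]{LN97}, so it vanishes on exactly $q+1$ lines through the origin.

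\section{Convolutions}\label{sec_conv}

\subsection{Paraboloids}\label{sec_convP2}
Let $S$ be the graph of a nondegenerate quadratic form $Q$ on $\F_q^2$, and let $f$ be normalized. Since $Q(\bxi+\bh)-Q(\bxi)=2B(\bxi,\bh)+Q(\bh)$, we have
\begin{equation}\label{eq_D}
D_f(\bh,\tau)=\sum_{\bxi:\ 2B(\bxi,\bh)=\tau-Q(\bh)}f(\bxi+\bh)\overline{f(\bxi)} .
\end{equation}
For $\bh=\bz$, this equals $1$ if $\tau=0$ and vanishes otherwise. For $\bh\ne\bz$, the sum runs over a line, which has $q$ points. As $\tau$ varies, these lines partition $\F_q^2$.

\subsection{The parabola}
Let $S=\mathbb P^1$, and let $f$ be normalized. Each solution of $\alpha+\beta-\gamma=\xi$ in $\F_q$ has the form $(\alpha,\beta,\gamma)=(\xi+h,\xi+k,\xi+h+k)$ for a unique pair $(h,k)$, and then $\alpha^2+\beta^2-\gamma^2=\xi^2-2hk$. Hence
\begin{equation}\label{eq_T}
T_f(\xi,\xi^2-2m)=\sum_{hk=m}f(\xi+h)f(\xi+k)\overline{f(\xi+h+k)} .
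\end{equation}
For $m\neq0$, this sum has $q-1$ terms. For $m=0$, each of the lines $h=0$ and $k=0$ contributes $f(\xi)$, and their common point contributes $f(\xi)\mu(\xi)$. Therefore
\begin{equation}\label{eq_T0}
T_f(\xi,\xi^2)=f(\xi)\,(2-\mu(\xi)).
\end{equation}

\subsection{Cones}
Let $C\subset\F_q^4$ be the zero set of $Q(\bxi,\tau,\rho)=N(\bxi)-\tau\rho$, where $N$ is a nondegenerate binary form with $z\in\{1,2q-1\}$ zeros. The cone $\Gamma_0^3$ is of this type. So is $\Upsilon_0^3$ after a linear change of variables, since its equation can be written as $\xi_1^2-\rho^2=(\tau-\xi_2)(\tau+\xi_2)$. Set
\[
r(\bet):=|\{(\ba,\bb)\in C^2:\ba-\bb=\bet\}| .
\]
The following counts are known \cite{GO24,GI26}. We include a short geometric proof.

\begin{proposition}\label{prop_cone}
The function $r$ equals $r_0$ at the origin, $r_1$ on $C\setminus\{\bz\}$, and $r_2$ off $C$, where
\[
r_0=|C|=q^3-q^2+qz,\qquad r_1=qz,\qquad
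r_2=\begin{cases}q^2-q,& z=1,\\ q^2+q,& z=2q-1.\end{cases}
\]
\end{proposition}

\begin{proof}
Separating the points with $N(\bxi)=0$ from the others gives $|C|=z(2q-1)+(q^2-z)(q-1)$, which is the stated value of $r_0$. In general, $r(\bet)$ counts the $\ba\in C$ with $2B(\ba,\bet)=Q(\bet)$.

Let $\bet\in C\setminus\{\bz\}$. Choose $\bv$ with $2B(\bv,\bet)=-1$, and put $\bet':=\bv+Q(\bv)\bet\in C$. Splitting off the plane spanned by $\bet$ and $\bet'$ gives coordinates in which $\bet=(\bz,1,0)$ and $Q=N'(\bxi)-\tau\rho$, with $N'$ nondegenerate. By the formula for $|C|$, the form $N'$ also has $z$ zeros. The conditions on $\ba=(\bxi,\tau,\rho)$ now read $\rho=0$ and $N'(\bxi)=0$, so there are $qz$ solutions.

Let $\bet\notin C$. The cone is a union of $(|C|-1)/(q-1)$ lines through the origin. Such a line contains no solution if it lies in $\bet^\perp$, and exactly one otherwise. Since $Q$ is nondegenerate on the three-dimensional space $\bet^\perp$, exactly $q+1$ of the lines lie there. Thus $r(\bet)=(|C|-1)/(q-1)-(q+1)$, which is the stated value of $r_2$.
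\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec_1}

Let $S$ be the graph of any nondegenerate quadratic form $Q$ on $\F_q^2$, and let $f$ be normalized. Applying \eqref{eq_CS} to each sum \eqref{eq_D} with $\bh\ne\bz$, we get
\begin{equation}\label{eq_main}
\sum_{\F_q^3}|D_f|^2\le 1+q\sum_{\bh\ne\bz}\sum_{\bxi}\mu(\bxi+\bh)\mu(\bxi)
=1+q\Big(1-\sum_{\bxi}\mu(\bxi)^2\Big)\le q+1-\frac1q .
\end{equation}
The last step is the bound $\sum\mu^2\ge q^{-2}$. Since $q^3/|S|^2=1/q$, identity \eqref{eq_L4} turns \eqref{eq_main} into \eqref{eq_P2}.

By the equality case of \eqref{eq_CS}, a nonzero $f$ is a maximizer if and only if
\begin{equation}\label{eq_equality}
\begin{gathered}
|f|\text{ is constant and, for each }\bh\neq\bz,\\
f(\bxi+\bh)\overline{f(\bxi)}\text{ depends on $\bxi$ only through }B(\bxi,\bh).
\end{gathered}
\end{equation}
Constants satisfy \eqref{eq_equality}, and the theorem follows.\qed

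\begin{remark}\label{rem_MUB}
For each $t\in\F_q$, the functions $q^{-1}e(\bx\cdot\bxi+tQ(\bxi))$, $\bx\in\F_q^2$, form an orthonormal basis of $\ell^2(\F_q^2)$. These $q$ bases and the standard basis are mutually unbiased, as in \cite{WF89}. Wu--Yu--M\o lmer \cite{WYM09} proved that, for $M$ mutually unbiased bases in dimension $K$, the fourth powers of the moduli of the coefficients of a unit vector sum to at most $1+(M-1)/K$. With $M=q+1$ and $K=q^2$, this gives the first inequality in \eqref{eq_main}. We do not use their result.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec_2}

We keep $Q$ general, and show that the maximizers are the functions
\begin{equation}\label{eq_maxQ}
f(\bxi)=\lambda\,e(\bv\cdot\bxi+cQ(\bxi)),\qquad \lambda\in\Co\setminus\{0\},\ \bv\in\F_q^2,\ c\in\F_q .
\end{equation}
Each of these satisfies \eqref{eq_equality}. Conversely, let $f$ satisfy \eqref{eq_equality}, and put $g_{\bh}(\bxi):=f(\bxi+\bh)/f(\bxi)$. For $\bh\ne\bz$, this is a function of $B(\bxi,\bh)$, so it has a Fourier expansion
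\[
g_{\bh}(\bxi)=\sum_{s\in\F_q}A_{\bh}(s)\,e(B(\bxi,s\bh)),\qquad A_{\bh}\not\equiv0 .
\]
Let $\bh,\bk$ be linearly independent. The identity $g_{\bh+\bk}(\bxi)=g_{\bh}(\bxi+\bk)g_{\bk}(\bxi)$ becomes
\[
\sum_{s}A_{\bh+\bk}(s)\,e(B(\bxi,s\bh+s\bk))=\sum_{s,t}A_{\bh}(s)A_{\bk}(t)\,e(sB(\bk,\bh))\,e(B(\bxi,s\bh+t\bk)).
\]
Different pairs $(s,t)$ give different characters of $\bxi$, and only those with $s=t$ occur on the left. Hence $A_{\bh}(s)A_{\bk}(t)=0$ whenever $s\ne t$. It follows that $A_{\bh}$ and $A_{\bk}$ are both supported at one and the same point. For any two nonzero vectors there is a third that is independent of each of them, so this point does not depend on $\bh$. Call it $2c$.

Now set $f_0(\bxi):=f(\bxi)e(-cQ(\bxi))$. For $\bh\neq\bz$, the quotient
\[
f_0(\bxi+\bh)/f_0(\bxi)=A_{\bh}(2c)\,e(-cQ(\bh))
\]
does not depend on $\bxi$. Thus $f_0/f_0(\bz)$ is a character, which proves \eqref{eq_maxQ}.

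The choice $Q(\bxi)=\bxi^2$ gives \eqref{eq_max}. The last assertion of the theorem follows because $(\eta(1,w)+\zeta(1,-w))^2=4\eta\zeta$.\qed

\begin{remark}
Sections \ref{sec_1} and \ref{sec_2} apply to the graph of a nondegenerate form on $\F_q^d$ for any $d\ge2$, with hyperplanes in place of lines. They give ${\bf R}^*_S(2\to4)^4=1+q^{1-d}-q^{-d}$, with maximizers as in \eqref{eq_maxQ}.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{sec_3}

Let $f$ be normalized. Apply \eqref{eq_CS} to each sum \eqref{eq_T} with $m\ne0$, and substitute $\gamma=\xi+h+k$:
\begin{equation}\label{eq_offP1}
\sum_{\xi}\sum_{m\ne0}|T_f(\xi,\xi^2-2m)|^2\le(q-1)\sum_{\gamma}\sum_{h,k\ne0}\mu(\gamma-k)\mu(\gamma-h)\mu(\gamma)
=(q-1)\sum_{\F_q}\mu(1-\mu)^2 .
\end{equation}
Together with \eqref{eq_T0}, this yields
\[
\sum_{\F_q^2}|T_f|^2\le\sum_{\xi}\varphi(\mu(\xi)),\qquad\text{where }\ \varphi(t):=t(2-t)^2+(q-1)t(1-t)^2 .
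\]
We compare the cubic $\varphi$ with its tangent line at $t=1/q$. Expanding both sides shows that
\[
\varphi(t)=\frac2q+\Big(q-1-\frac1q\Big)t-q\Big(t-\frac1q\Big)^2(2-t).
\]
Since $\sum\mu=1$, we conclude that
\begin{equation}\label{eq_mainP1}
\sum_{\F_q^2}|T_f|^2\le q+1-\frac1q-q\sum_{\F_q}\Big(\mu-\frac1q\Big)^2(2-\mu).
\end{equation}
As $\mu\le1$, the last sum is nonnegative, and it vanishes only if $\mu\equiv1/q$. By \eqref{eq_L6}, this proves \eqref{eq_P1} and shows that maximizers have constant modulus. For constant $f$, equality holds in \eqref{eq_offP1} and the last sum in \eqref{eq_mainP1} vanishes, so \eqref{eq_P1} is sharp.\qed

\begin{remark}\label{rem_P1}
The maximizers of \eqref{eq_P1} are exactly the functions $\lambda\, e(v\xi+c\xi^2)$, with $\lambda\in\Co\setminus\{0\}$ and $v,c\in\F_q$. These have constant modulus and make the terms of each sum \eqref{eq_T} equal, so they are maximizers. Conversely, if $f$ is a maximizer, then $|f|$ is constant and equality in \eqref{eq_offP1} gives functions $\Phi_\xi$, with $\Phi_\xi(0)=1$, such that
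\[
\frac{f(\xi+h+k)f(\xi)}{f(\xi+h)f(\xi+k)}=\Phi_\xi(hk)\qquad\text{for all }\xi,h,k\in\F_q .
\]
This implies $\Phi_\xi(hk+hk')=\Phi_\xi(hk)\Phi_{\xi+k}(hk')$. Taking $h=1/k$ and $k'=mk$, we see that $\Phi_{\xi+k}(m)=\Phi_\xi(1+m)/\Phi_\xi(1)$ is the same for all $k\neq0$. Since $\xi$ is arbitrary and $q\ge3$, all the $\Phi_\xi$ coincide. They therefore equal a character $m\mapsto e(2cm)$, and then $f(\xi)e(-c\xi^2)$ is a multiple of a character.
\end{remark}

\section{Proof of Theorem \ref{thm4}}\label{sec_4}

Take $Q(\bxi)=\xi_1^2-\xi_2^2$ in \S\ref{sec_1} and \S\ref{sec_2}, and note that $Q(\eta(1,1)+\zeta(1,-1))=4\eta\zeta$.\qed

\section{Proof of Theorem \ref{thm5}}\label{sec_5}

We use Proposition \ref{prop_cone} with $z=1$. It shows that $|\Gamma^3|=(q-1)(q^2+1)$, so $\Gamma^3$ is the disjoint union of $q^2+1$ punctured lines $L$ through the origin.

A point $\bet\notin\Gamma_0^3$ is a difference of two points of $\Gamma_0^3$ in $q(q-1)$ ways, none of which involves $\bz$. A point $\bet\in\Gamma^3$ is such a difference in $q$ ways. These must be the $q$ representations within the line $\F_q\bet$, and $q-2$ of them avoid $\bz$. In particular, two distinct points of $\Gamma^3$ have their difference in $\Gamma^3$ exactly when they lie on the same $L$.

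Let $f$ be normalized, and put $M_L:=\sum_L\mu$. The ordered pairs of distinct points on a common line have total $\mu\otimes\mu$-mass $\sum M_L^2-\sum\mu^2$. The pairs on different lines have mass $1-\sum M_L^2$. Using $D_f(\bz)=1$, and applying \eqref{eq_CS} to every other value of $D_f$, we obtain
\begin{align*}
\sum_{\F_q^4}|D_f|^2&\le 1+(q-2)\Big(\sum_LM_L^2-\sum_{\Gamma^3}\mu^2\Big)+q(q-1)\Big(1-\sum_LM_L^2\Big)\\
&=q^2-q+1-(q^2-2q+2)\sum_LM_L^2-(q-2)\sum_{\Gamma^3}\mu^2\\
&\le q^2-q+1-\frac{q^2-2q+2}{q^2+1}-\frac{q-2}{(q-1)(q^2+1)}
=\frac{q^5-2q^4+2q^3-3q+3}{(q-1)(q^2+1)} .
\end{align*}
The second inequality is \eqref{eq_CS} for the numbers $M_L$ and for the values of $\mu$. By \eqref{eq_L4}, this proves \eqref{eq_cone}. Constants give equality at each step. Since $q-2>0$, a maximizer must satisfy $\sum\mu^2=1/|\Gamma^3|$, so its modulus is constant.\qed

\section{Proof of Theorem \ref{thm6}}\label{sec_6}

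By \eqref{eq_L4} and homogeneity, for real $f$ the quotient $\Lambda(f)$ is a fixed positive multiple of $E(f)/(\sum_S f^2)^2$, where
\[
E(f):=\sum_{\ba-\bb=\ba'-\bb'}f(\ba)f(\bb)f(\ba')f(\bb'),
\]
and all four variables range over $S$. This expression is unaffected by linear changes of coordinates, so we may take $S=C$ as in Proposition \ref{prop_cone}.

Fix $\bet\in C\setminus\{\bz\}$, and let $f_\varepsilon:=1+\varepsilon(\mathbf 1_{\{\bz\}}-\mathbf 1_{\{\bet\}})$ for real $\varepsilon$. Then $\sum f_\varepsilon^2=|C|+2\varepsilon^2$. Since the four variables play symmetric roles,
\[
\frac{\dd}{\dd\varepsilon}\Big|_{\varepsilon=0}E(f_\varepsilon)=4\big(G(\bz)-G(\bet)\big),\qquad\text{where }\ G(\ba):=\sum_{\bb\in C}r(\ba-\bb).
\]
For $\ba\in C$, exactly $r(\ba)$ points $\bb\in C$ satisfy $\ba-\bb\in C$, because $C=-C$. One of them is $\bb=\ba$. Hence $G(\ba)=r_0+(r(\ba)-1)r_1+(r_0-r(\ba))r_2$, and so
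\[
G(\bz)-G(\bet)=(r_0-r_1)(r_1-r_2)=\pm\, q^3(q-1)(q-2)\ne0 .
\]
Thus $\Lambda(f_\varepsilon)$ has nonzero derivative at $\varepsilon=0$. Since $\Lambda$ is invariant under multiplication by nonzero scalars, no constant is a critical point.\qed

\end{document}
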